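\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\B{{\cal B}}
\def\G{{\cal G}}
\def\M{{\cal M}}
\def\Ex{{\cal E}}
\def\ve{\varepsilon}
\def\hf{\hat f_n}
\newcommand\ind[1]{\mathbf{1}_{\{#1\}}}
\newcommand\hn[1]{\|#1\|_{(\beta)}}

\begin{document}
\sloppy
\title{\bf Optimal rates for plug-in classifiers under the margin condition and an arbitrary marginal distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Audibert and Tsybakov obtained rates of classification under H\"older smoothness $\beta$ and margin exponent $\alpha$ that are optimal in the worst case over two families of compactly supported feature distributions. We remove all assumptions on the feature distribution and treat each one separately. For every probability measure $\mu$ on $\R^d$, every $\beta>0$ and every $\alpha\le 1/(1\wedge\beta)$, we determine the minimax excess risk with the marginal fixed at $\mu$, up to constants that depend neither on $\mu$ nor on the sample size. A plug-in rule attains it. Our formula fails for all larger $\alpha$. If $\beta\le1$ or $\beta>(d-1)/2$, the rule needs to know neither $\mu$ nor $\alpha$. If $1<\beta<(d-1)/2$ and $\alpha>0$, no classifier is optimal for all marginals at once. As examples, we compute the rates for Gaussian and heavy-tailed features, with their logarithmic factors.
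\end{abstract}

\section{Introduction}

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent copies of a pair $(X,Y)$ with values in $\R^d\times\{0,1\}$. The law of the pair is specified by the marginal distribution $\mu$ of $X$ and by the regression function $\eta(x)=\PP(Y=1|X=x)$. We work with its centered version $g=2\eta-1$, so that the Bayes rule is $f^*=\ind{g\ge0}$. The excess risk of a classifier $\hf$ is
$$
\Ex(\hf)=\PP(\hf(X)\ne Y)-\PP(f^*(X)\ne Y)=\int|g(x)|\,\PP\big(\hf(x)\ne f^*(x)\big)\,\mu(dx).
$$
A {\it plug-in rule} replaces $g$ in $f^*$ by an estimator. We suppose that $g$ has H\"older smoothness $\beta>0$ and satisfies a margin condition. Two forms of this condition are in use.

{\bf Assumption (MA).} {\it For all $t>0$, $\ \mu(0<|g|\le t)\le C_0t^\alpha$.}

{\bf Assumption (MA$^*$).} {\it For all $t>0$, $\ \mu(|g|\le t)\le C_0t^\alpha$.}

The second is the form of Mammen and Tsybakov (1999) and Tsybakov (2004). The first, used by Audibert and Tsybakov (2005), also allows the set $\{\eta=1/2\}$ to have positive mass.

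The main theorem of Audibert and Tsybakov (2005) requires the {\it strong density assumption}: $\mu$ has a regular compact support, on which its density is bounded from above and below. It states that under (MA) a locally polynomial plug-in rule satisfies
\begin{equation}\label{strong}
\Ex(\hf)\le Cn^{-\frac{(1+\alpha)\beta}{2\beta+d}}.
\end{equation}
For general compactly supported $\mu$ they minimize the empirical risk over a net that depends on $\alpha$, and get
\begin{equation}\label{mild}
\Ex(\hf)\le Cn^{-\frac{(1+\alpha)\beta}{(2+\alpha)\beta+d}}.
\end{equation}
They prove matching lower bounds, the first one for $\alpha\beta\le d$. These use specially built marginals that change with $n$, and so they do not give the best rate for any prescribed $\mu$.

Later work has considered other families of marginals. Gadat, Klein and Marteau (2016) treat Lipschitz $\eta$ under minimal mass and tail conditions. Cannings, Berrett and Samworth (2020) and Zhao and Lai (2021) treat unbounded supports under second order smoothness conditions. For $\beta\le1$, Reeve, Cannings and Samworth (2021) find minimax rates, up to logarithms, under a tail condition on a lower density of $\mu$. The minimax lower bounds in this line of work again concern the worst marginal in a family. Chaudhuri and Dasgupta (2014) give upper and lower bounds for an arbitrary distribution, but their lower bounds concern the nearest neighbor rule only. In regression, rates that depend on the design appear in Ga\"{\i}ffas (2005) and in Schmidt-Hieber and Zamolodtchikov (2024).

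The purpose of this paper is to find the optimal rate for {\it each} $\mu$. The marginal may be singular or atomic, and its support may be unbounded. Let $\omega_\mu(x,\ve)$ be the largest value at $x$ of a function in the H\"older ball whose $L_2(\mu)$ norm is at most $\ve$. We show in Theorem \ref{th:main} that, for $\alpha(1\wedge\beta)\le1$, the minimax excess risk is given by
\begin{equation}\label{formula}
\sup_g\ \sup_{\ve>0}\ e^{-n\ve^2}\int|g(x)|\,\ind{|g(x)|\le\omega_\mu(x,\ve)}\,\mu(dx),
\end{equation}
where $g$ runs over the H\"older functions satisfying (MA$^*$). The upper and lower bounds agree up to constant factors in the risk and in $C_0$. The condition $\alpha(1\wedge\beta)\le1$ includes the standard case $\alpha=1$ for every $\beta$. It is also the condition under which $\eta$ can cross $1/2$ in the interior of the support under the strong density assumption [Audibert and Tsybakov (2005), Proposition 3.4]. We prove that it is necessary for (\ref{formula}) to hold for all $\mu$.

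The main difficulty is the lower bound. Perturbing $g$ so that its sign becomes uncertain creates new zeros, and these may destroy the margin condition. The usual remedy is to build a marginal that avoids the zeros, which is impossible when $\mu$ is given. Instead, we find the largest scale at which the perturbations can violate the margin condition and show that such a violation itself forces a large risk. We then restore the condition at all smaller scales by a random shift of the level, using the Hardy--Littlewood maximal inequality.

Section 4 asks whether the statistician has to know $\mu$. In Section 5 we show that one plug-in rule, which uses only $\beta$ and the H\"older constant, attains both (\ref{strong}) and (\ref{mild}) for all $\alpha$ and $\beta$. We also evaluate (\ref{formula}) in examples. Two questions remain open. For $\alpha(1\wedge\beta)>1$, (\ref{formula}) is only an upper bound, and we have no general replacement for it. In Section 4 we do not settle the borderline case $\beta=(d-1)/2>1$.

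\section{Notation and definitions}

Fix $\beta>0$, $L>0$ and $d\ge1$. Put $b=1\wedge\beta$, and let $\ell$ be the largest integer smaller than $\beta$. The letters $c,C$ denote positive constants that may change at each occurrence. Unless stated otherwise they depend only on $\beta,L,d$, and so do the constants implied by $\asymp$. We write $\B(x,r)$ for the closed Euclidean ball, $\|\cdot\|_\nu$ and $\langle\cdot,\cdot\rangle_\nu$ for the norm and inner product of $L_2(\nu)$, and $\mu_n$ for the empirical measure of $X_1,\dots,X_n$.

Let $f_x$ be the Taylor polynomial of degree $\ell$ of a function $f$ at $x$. Denote by $\Sigma$ the set of $\ell$ times continuously differentiable $f:\R^d\to[-1,1]$ with
$$|f(y)-f_x(y)|\le2L\|y-x\|^\beta,\qquad x,y\in\R^d.$$
Thus $g\in\Sigma$ means that $\eta$ is a $[0,1]$-valued member of the class $\Sigma(\beta,L,\R^d)$ of Audibert and Tsybakov. The set $\Sigma$ is convex, symmetric, and compact for locally uniform convergence. Let $\hn{\cdot}$ be the norm with unit ball $\Sigma$.

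For a polynomial $P$ of degree at most $\ell$, set $|P|_{x,r}=\max_{|s|\le\ell}r^{|s|-\beta}|D^sP(x)|$. For $0<r'\le r\le1$,
\begin{equation}\label{scale}
(r/r')^{\beta-\ell}|P|_{x,r}\le|P|_{x,r'}\le(r/r')^\beta|P|_{x,r}.
\end{equation}
Equivalence of norms in finite dimension gives $|P|_{x,r}\asymp r^{-\beta}\max_{\B(x,r)}|P|$. For $\|x-y\|\le r\le1$ it follows that
\begin{equation}\label{jets}
|P|_{y,r}\asymp|P|_{x,r},\qquad |f_x|_{x,1}\le C\hn f,\qquad|f_x-f_y|_{x,r}\le C_*\hn f.
\end{equation}
The constant $C_*$ is fixed from now on. By (\ref{jets}),
\begin{equation}\label{stable}
|f_x|_{x,r}\ge2C_*\hn f\quad\Longrightarrow\quad|f_y|_{y,r}\asymp|f_x|_{x,r}\ \text{ for all }y\in\B(x,r).
\end{equation}
Fix a smooth $\chi$ with values in $[0,1]$, equal to 1 on $\B(0,1/2)$ and supported in $\B(0,1)$, and put $\chi_{x,r}=\chi((\cdot-x)/r)$. For $r\le1$, Leibniz's formula and (\ref{jets}) give
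\begin{equation}\label{cut}
\hn{\chi_{x,r}f}+r^{-\beta}\sup|\chi_{x,r}f|\le C\big(\hn f+|f_x|_{x,r}\big).
\end{equation}

\begin{defn}
For a probability measure $\nu$ on $\R^d$ and $\ve>0$, the {\bf modulus} at $x$ is
$$\omega_\nu(x,\ve)=\sup\{f(x):\ f\in\Sigma,\ \|f\|_\nu\le\ve\}.$$
\end{defn}
This is the modulus of continuity of Donoho and Liu (1991) for the functional $f\mapsto f(x)$. It is positive, continuous in $x$, nondecreasing in $\ve$, and equal to 1 for $\ve\ge1$. Moreover,
\begin{equation}\label{concave}
\omega_\nu(x,\lambda\ve)\le\lambda\,\omega_\nu(x,\ve),\qquad\lambda\ge1.
\end{equation}

\begin{defn}
For $\alpha\ge0$ and $C_0>0$, let $\G(\mu,C_0)$ be the set of $g\in\Sigma$ that satisfy (MA$^*$). Put
\begin{align*}
\M_n(\mu,C_0)&=\inf_{\hf}\ \sup_{g\in\G(\mu,C_0)}\Ex(\hf),\\
\psi_n(\mu,g)&=\sup_{\ve>0}\ e^{-n\ve^2}\int|g|\,\ind{|g|\le\omega_\mu(\cdot,\ve)}\,d\mu,\\
\Psi_n(\mu,C_0)&=\sup_{g\in\G(\mu,C_0)}\psi_n(\mu,g).
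\end{align*}
The infimum is over all classifiers, including those that depend on $\mu$. A supremum over the empty set is 0.
\end{defn}

\section{Optimal rates for plug-in rules: an arbitrary marginal}

We first construct the regression estimator. The following lemma is a version of the duality between linear estimators and the modulus [cf. Donoho (1994)].

\begin{lem}\label{lem:w}
Let $t=\omega_\nu(x,\ve)$, and let $w$ minimize $t\|f\|_\nu^2/(2\ve^2)-f(x)$ over $f\in\Sigma$. Then $\|w\|_\nu\le\ve$ and
$$|g(x)-t\ve^{-2}\langle w,g\rangle_\nu|\le t\qquad\text{for all }g\in\Sigma.$$
\end{lem}
\begin{proof}
Put $\lambda=\|w\|_\nu/\ve$. The first order condition at $w$ and (\ref{concave}) give, for $g\in\Sigma$,
$$g(x)-t\ve^{-2}\langle w,g\rangle_\nu\le w(x)-t\lambda^2\le t(1\vee\lambda)-t\lambda^2.$$
The choice $g=0$ shows that $\lambda\le1$. Hence the right side is at most $t$. Apply this to $g$ and to $-g$.
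\end{proof}

\medskip
Let $\nu$ be either $\mu$ or $\mu_n$. For $k=1,\dots,n$ put $\ve_k=\sqrt{k/n}$, let $t_k$ and $w_k$ be given by the lemma with $\ve=\ve_k$, and set
$$\hat g_k(x)=\frac{t_k}{k}\sum_{i=1}^nw_k(X_i)(2Y_i-1),\qquad I_k=[\hat g_k(x)-2t_k,\ \hat g_k(x)+2t_k].$$
The values of $w_k$ on the support of $\nu$ are unique by strict convexity. By compactness they depend continuously on $x$ and on the sample points, so $\hat g_k$ is measurable. Take the smallest $k$ for which $I_k\cap\dots\cap I_n$ is not empty, and let $\hat g^\nu(x)$ be the midpoint of this intersection. This way of combining confidence levels goes back to Lepski's method, and we use it as in Devroye, Lerasle, Lugosi and Oliveira (2016). We obtain two plug-in rules,
$$\hf^\mu=\ind{\hat g^\mu\ge0},\qquad\hf^*=\ind{\hat g^{\mu_n}\ge0}.$$
Neither depends on $\alpha$ or $C_0$, and the second does not depend on $\mu$.

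\begin{thm}\label{th:up}
For every $\mu$, $g\in\Sigma$, $x\in\R^d$, $k\le n$ and $\nu\in\{\mu,\mu_n\}$,
\begin{equation}\label{dev}
\PP\big(|\hat g^\nu(x)-g(x)|>4\omega_\nu(x,\ve_k)\big)\le10e^{-k/4}.
\end{equation}
For $\nu=\mu_n$ this holds conditionally on $X_1,\dots,X_n$. Furthermore,
\begin{equation}\label{inst}
\Ex(\hf^\mu)\le C\psi_n(\mu,g/12).
\end{equation}
\end{thm}
\begin{proof}
We have $|w_k|\le1$ and $n\|w_k\|_\nu^2\le k$. Therefore the sum in $\hat g_k(x)$ differs from $n\langle w_k,g\rangle_\nu$ by more than $k$ with probability at most $2e^{-k/4}$. This follows from Bernstein's inequality if $\nu=\mu$, and from Hoeffding's inequality given the $X_i$ if $\nu=\mu_n$. By Lemma \ref{lem:w}, $g(x)\in I_k\cap\dots\cap I_n$ with probability at least $1-10e^{-k/4}$. On this event both $g(x)$ and $\hat g^\nu(x)$ lie in $I_k$, which proves (\ref{dev}).

Suppose now that an estimator $\hat g$ satisfies $\PP(|\hat g(x)-g(x)|>\bar\omega_k(x))\le Ce^{-ck}$ for $k\le n$ and $\mu$-almost all $x$, where $\bar\omega_n\ge1$. The plug-in rule errs at $x$ only if $|\hat g(x)-g(x)|\ge|g(x)|$. If $k$ is the first index with $|g(x)|\le\bar\omega_k(x)$, this has probability at most $(1\vee C)e^{-c(k-1)}$. Hence
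\begin{equation}\label{peel}
\Ex(\ind{\hat g\ge0})\le C\sum_{k=1}^ne^{-ck}\int|g|\,\ind{|g|\le\bar\omega_k}\,d\mu.
\end{equation}
Take $c=1/4$ and $\bar\omega_k=4\omega_\mu(\cdot,\ve_k)\le12\omega_\mu(\cdot,\ve_k/3)$. The $k$th integral is then at most $12e^{k/9}\psi_n(\mu,g/12)$, and (\ref{inst}) follows.
\end{proof}

\medskip
Since $g\in\G(\mu,C_0)$ implies $g/12\in\G(\mu,12^\alpha C_0)$, we have for all $\alpha\ge0$
\begin{equation}\label{upall}
\M_n(\mu,C_0)\le\sup_{g\in\G(\mu,C_0)}\Ex(\hf^\mu)\le C\Psi_n(\mu,12^\alpha C_0).
\end{equation}
Our main result is that no classifier does better, whatever the marginal.

\begin{thm}\label{th:main}
There is a constant $C$, depending only on $\beta,L,d$, with the following property. For every probability measure $\mu$ on $\R^d$, all $n\ge1$ and $C_0>0$, and every $\alpha\ge0$ with $\alpha(1\wedge\beta)\le1$,
$$C^{-1}\Psi_n(\mu,C_0/C)\ \le\ \M_n(\mu,C_0)\ \le\ C\,\Psi_n(\mu,CC_0).$$
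The plug-in rule $\hf^\mu$ attains the upper bound.
\end{thm}
\begin{proof}
See Section \ref{sec:main}.
\end{proof}

\medskip
The theorem covers polynomial and exponential rates alike. In the exponential case, the factor applied to $C_0$ changes the constant in the exponent. In the examples of Proposition \ref{prop:ex} it only changes the constant in front of the rate.

\begin{rem}\label{rem:ma}
If $\beta\le1$, Theorem \ref{th:main} also holds when $\G(\mu,C_0)$ is defined by (MA). If $\beta>1$, $d\ge2$ and $\alpha>0$, it does not. Both statements are proved in Section \ref{sec:rem}. The upper bound (\ref{upall}) holds under either assumption.
\end{rem}

\section{Optimal rates without knowledge of the marginal}

Call a sequence of classifiers $\hf$, not depending on $\mu$, {\it optimal for all marginals} if there is a constant $C$ such that
$$\sup_{g\in\G(\mu,C_0)}\Ex(\hf)\le C\M_n(\mu,CC_0)\qquad\text{for all }\mu,\ C_0,\ n.$$
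If such a sequence exists, even an infinite unlabeled sample improves only the constants. See G\"opfert et al. (2019) for related notions.

\begin{thm}\label{th:free}
Let $\beta\le1$ or $\beta>(d-1)/2$. Then, for every $\mu$, $g\in\Sigma$ and $n\ge1$,
$$\Ex(\hf^*)\le C\psi_n(\mu,g/C).$$
Consequently $\hf^*$ is optimal for all marginals, simultaneously for all $\alpha$ with $\alpha(1\wedge\beta)\le1$.
\end{thm}
\begin{proof}
See Section \ref{sec:free}.
\end{proof}

\medskip
For $d\le3$ this covers every $\beta$. The next theorem shows that the restrictions on $\alpha$ and $\beta$ cannot be dropped.

\begin{thm}\label{th:neg}
Suppose that (i) $\alpha(1\wedge\beta)>1$, or (ii) $\alpha>0$ and $1<\beta<(d-1)/2$. Then there exist $C_0,\kappa_0>0$ such that, for every $C_0'$ and all large enough $n$, each classifier $\hf$ admits a marginal $\mu$ with
$$\sup_{g\in\G(\mu,C_0)}\Ex(\hf)>n^{\kappa_0}\M_n(\mu,C_0').$$
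In case (i) this marginal satisfies $\Psi_n(\mu,C_0)\ge c/n$ and $\M_n(\mu,C_0')\le e^{-c'n}$, where $c'>0$ depends on $\alpha$ and $C_0'$. Thus the lower bound of Theorem \ref{th:main} fails whenever $\alpha(1\wedge\beta)>1$.
\end{thm}
\begin{proof}
See Section \ref{sec:neg}.
\end{proof}

\section{Comparison with the classical rates}

In this section $\beta$ and $d$ are arbitrary. Constants may also depend on $\alpha$, $C_0$ and the constants in the hypotheses. Put $\gamma=\beta/(2\beta+d)$.

\begin{prop}\label{prop:cl}
Let $g\in\Sigma$ satisfy (MA) for some $\alpha\ge0$.

(i) Let $p:\R^d\to(0,1]$ be measurable. Suppose that $\mu$ has a density and that, for $\mu$-almost all $x$ and all $h\le1$, this density is at least $p(x)$ on a subset of $\B(x,h)$ of volume at least $c_0h^d$. Then, with $r_n=1\wedge(np)^{-\gamma}$,
\begin{equation}\label{expl}
\Ex(\hf^*)\le C\inf_{t>0}\Big\{t^{1+\alpha}+\int r_n\ind{r_n>t}\,d\mu\Big\}.
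\end{equation}

(ii) Suppose that for each $r\le1$ the support of $\mu$ is covered by at most $Ar^{-d_0}$ balls of radius $r$. Then
$$\Ex(\hf^*)\le Cn^{-\frac{(1+\alpha)\beta}{(2+\alpha)\beta+d_0}}.$$
\end{prop}
\begin{proof}
See Section \ref{sec:ex}.
\end{proof}

\medskip
Under the strong density assumption $p$ can be taken constant, and (\ref{expl}) becomes (\ref{strong}), including the super-fast rates. Part (ii) with $d_0=d$ is (\ref{mild}), now attained by the same plug-in rule. We turn to individual marginals.

\begin{prop}\label{prop:ex}
Let $0<\alpha\le1/(1\wedge\beta)$ and let $C_0$ be large enough. The following relations hold as $n\to\infty$, and $\hf^*$ attains each rate.

(i) If $\mu$ is the standard Gaussian distribution on $\R^d$, then
$$\M_n(\mu,C_0)\asymp\left(\frac{(\log n)^{d/2-1}}{n}\right)^{\frac{(1+\alpha)\beta}{(2+\alpha)\beta+d}}.$$

(ii) If $\mu$ has a density proportional to $(1+\|x\|^2)^{-d/(2-2\theta)}$, where $0<\theta<1$, then
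$$\M_n(\mu,C_0)\asymp\begin{cases}n^{-\frac{(1+\alpha)\beta}{(2+\alpha/\theta)\beta+d}}&\text{if }\theta>\gamma,\\ n^{-\theta}\log n&\text{if }\theta=\gamma,\\ n^{-\theta}&\text{if }\theta<\gamma.\end{cases}$$
\end{prop}
\begin{proof}
See Section \ref{sec:ex}.
\end{proof}

\medskip
The upper bounds come from Proposition \ref{prop:cl}, so the rates are the same under (MA). For $\beta=2$, the exponents in (ii) are those obtained by Zhao and Lai (2021) for a family of marginals under a different smoothness condition. At the critical exponent their upper bound has a logarithm and their lower bound does not.

For these marginals the case $\alpha(1\wedge\beta)>1$ is degenerate. If $g(x)>0>g(y)$, every small translate of the segment $[x,y]$ contains a zero of $g$. Then $\mu(|g|\le t)$ is at least of order $t^{1/b}$ as $t\to0$, contrary to (MA$^*$). So $g$ has one sign, $|\int g\,d\mu|\ge c$, and the majority label has exponentially small excess risk.

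\section{Proofs}

\subsection{A covering lemma}

The function that attains the modulus depends on $x$. We show that one family of functions, whose supports have bounded overlap, attains it everywhere up to a constant. Attaching length scales to subspaces of Taylor polynomials is an idea from work on Whitney's extension problem [cf. Fefferman (2005)].

\begin{lem}\label{lem:frame}
Let $\nu$ be a probability measure, $0<p\le2$ and $\ve>0$, and put $N(f)=\hn f\vee\big(\|f\|_{L_p(\nu)}/\ve\big)$. There are countably many functions $\phi_j$ and balls $\B(x_j,r_j)$ such that
\begin{enumerate}
\item[(a)] $\phi_j$ is supported in $\B(x_j,r_j)$, $N(\phi_j)\le C$ and $|\phi_j|\le Cr_j^\beta$;
\item[(b)] each point belongs to $\B(x_j,2r_j)$ for at most $M$ indices $j$;
\item[(c)] $|f(y)|\le CN(f)\sum_j|\phi_j(y)|$ for all $y$ and all $f$ with $N(f)<\infty$.
\end{enumerate}
The constants $C$ and $M$ depend only on $\beta,L,d,p$.
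\end{lem}
\begin{proof}
All functions below have finite $N$. The functional $N$ is homogeneous, and $N(f+h)\le C(N(f)+N(h))$. Call a linear space $V$ of functions {\it admissible at} $(x,r)$ if
$$|f_x|_{x,r}\ge2C_*N(f)\qquad\text{for all }f\in V.$$
This property persists when $r$ decreases. It makes $f\mapsto f_x$ injective on $V$, so $\dim V\le D=\binom{\ell+d}{d}$. Let $\rho_m(x)$ be the supremum of the $r\in(0,1]$ for which some $m$-dimensional space is admissible at $(x,r)$. Then $\rho_1\ge\dots\ge\rho_D\ge\rho_{D+1}=0$.

By (\ref{stable}) and (\ref{scale}), a space admissible at $(x,r)$ is admissible at $(y,cr)$ for $y\in\B(x,r)$. Thus $\|y-x\|<\rho_m(x)$ implies $\rho_m(y)\ge c\rho_m(x)$. If also $\rho_m(y)>\rho_m(x)$, we may exchange $x$ and $y$. Therefore
\begin{equation}\label{slow}
\|y-x\|<\rho_m(x)\quad\Longrightarrow\quad\rho_m(y)\asymp\rho_m(x).
\end{equation}

Fix $m\le D$. By Vitali's covering lemma, there are countably many centers $z\in\{\rho_m>0\}$ such that the balls $\B(z,\rho_m(z)/40)$ are disjoint and the balls $\B(z,\rho_m(z)/8)$ cover $\{\rho_m>0\}$. By (\ref{slow}) and a comparison of volumes, the balls $\B(z,\rho_m(z)/2)$ have bounded overlap.

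For each center put $r=\rho_m(z)/4$ and choose an $m$-dimensional space $V$ admissible at $(z,r)$. Let $h_1,\dots,h_m$ be an Auerbach basis of $V$ for the norm $h\mapsto|h_z|_{z,r}$. This means that the $h_i$ have norm 1 and that the coordinates of each $h\in V$ are bounded by its norm. The family $(\phi_j)$ consists of the functions $\chi_{z,r}h_i$, for all $m$, $z$ and $i$, with the balls $\B(z,r)$. Property (b) holds, and (a) follows from (\ref{cut}).

To prove (c), fix $y$. Write $\rho_m=\rho_m(y)$, $S=\sum_j|\phi_j(y)|$, and $|f|_m=|f_y|_{y,\rho_m}$ when $\rho_m>0$. For such $m$ take a center $z$ with $y\in\B(z,\rho_m(z)/8)$, and let $V_m$ be its space. The cutoff equals 1 at $y$. So admissibility, (\ref{stable}) and (\ref{slow}) give
\begin{equation}\label{Vm}
N(h)\le C|h|_m,\qquad|h(y)|\le C|h|_mS,\qquad h\in V_m.
\end{equation}
We claim that, whenever $\rho_m>0$,
\begin{equation}\label{claim}
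|f(y)|\le C\big(N(f)+|f|_m\big)S\qquad\text{for all }f.
\end{equation}
We use downward induction on $m$. We may assume that $N(f)+|f|_m\le1$ and, by (\ref{Vm}), that $f\notin V_m$. Let $\kappa\in(0,1)$ be a small constant. If $\rho_{m+1}\ge\kappa\rho_m$, then $|f|_{m+1}\le\kappa^{-\beta}$ and the induction hypothesis applies.

Otherwise, take any $r\in(\rho_{m+1},\kappa\rho_m)$. The space $V_m+\R f$ is not admissible at $(y,r)$. Hence it contains $u=af+h$, with $h\in V_m$ and $|a|+|h|_m=1$, such that
$$|u_y|_{y,r}<2C_*N(u)\le C.$$
This $C$ does not depend on $\kappa$. By (\ref{scale}), $|u|_m\le C\kappa^{\beta-\ell}\le1/2$ for small $\kappa$. Then $1-|a|=|h|_m\le1/2+|a|$, so $|a|\ge1/4$. By (\ref{Vm}),
$$|f(y)|\le4|u(y)|+CS.$$
If $\rho_{m+1}=0$, use $|u(y)|\le Cr^\beta$ and let $r\to0$. This case starts the induction. If $\rho_{m+1}>0$, choose $r\le2\rho_{m+1}$. Then $|u|_{m+1}\le C$, and the induction hypothesis gives $|u(y)|\le CS$. This proves (\ref{claim}).

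Finally, let $f(y)\ne0$. The line $\R f$ is admissible at $(y,r)$ for small $r$, so $\rho_1>0$. Moreover $|f|_1\le CN(f)$. This follows from (\ref{jets}) if $\rho_1=1$, and otherwise from the fact that $\R f$ is not admissible for any $r\in(\rho_1,1]$. So (\ref{claim}) with $m=1$ gives (c).
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:main}

The upper bound follows from (\ref{upall}). For the lower bound, fix $g\in\G(\mu,C_0)$ and $\ve>0$. Put $\omega=\omega_\mu(\cdot,\ve)$ and $W=\int|g|\ind{|g|\le\omega}d\mu$. It suffices to show that
\begin{equation}\label{goal}
\M_n(\mu,CC_0)\ge c\,e^{-n\ve^2}W.
\end{equation}
Set $a=\alpha b\le1$.

\medskip\noindent{\it Step 1: the perturbations.} We construct a function $u$ and finitely many functions $\phi_j$ with the following properties. Their norms $\|\cdot\|_{(\beta\vee1)}$ are at most $C$, each point lies in the support of at most $M$ of the $\phi_j$, and
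\begin{equation}\label{step1}
c|g|\le|u|^b\le|g|,\qquad\int|\phi_j|^{2b}d\mu\le C\ve^2,\qquad\int_{|u|\le S/2}|u|^b\,d\mu\ge cW,
\end{equation}
where $S=\sum_j|\phi_j|$.

For $f\in\Sigma$ put $f^\flat=f$ if $\beta\ge1$. If $\beta<1$, put $f^\flat(x)=\inf_y\{|f(y)|^{1/\beta}+\|x-y\|\}$. This function is 1-Lipschitz, and $|f(x)|\le(1+2L)(|f(y)|^{1/\beta}+\|x-y\|)^\beta$ for all $y$. So in both cases
$$c|f|\le|f^\flat|^b\le|f|,\qquad\|f^\flat\|_{(\beta\vee1)}\le C.$$
Take $u=g^\flat$. Apply Lemma \ref{lem:frame} with $\nu=\mu$, smoothness $\beta\vee1$, $p=2b$, and $\ve^{1/b}$ in place of $\ve$. If $f\in\Sigma$ and $\|f\|_\mu\le\ve$, then $N(f^\flat)\le C$. Hence, after multiplying the $\phi_j$ by a constant, we have $\sum_j|\phi_j|\ge3\omega^{1/b}$. On $\{0<|g|\le\omega\}$ this sum strictly exceeds $2|u|$. By monotone convergence, a large enough finite subfamily satisfies (\ref{step1}).

By (MA$^*$) and (\ref{step1}), with $C_1=CC_0$,
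\begin{equation}\label{mu}
\mu(|u|\le t)\le C_1t^a,\qquad t>0.
\end{equation}

\medskip\noindent{\it Step 2: the critical scale.} Let $q=(|u|-S)_+$ be the distance from 0 to the interval $[u-S,u+S]$. Define
$$\delta=\sup\{t>0:\ \mu(q\le t)\ge2C_1(4t)^a\},$$
with $\delta=0$ if the set is empty. Since $\mu(\R^d)=\mu(|u|\le1)\le C_1$, we have $\delta\le1/4$. Put
$$E=\{q\le\delta,\ |u|>4\delta\},\qquad m=\delta+|u|\ind{|u|\le S/2}.$$
If $\delta>0$, then $\mu(q\le\delta)\ge2C_1(4\delta)^a$ by monotonicity, and (\ref{mu}) gives $\mu(E)\ge C_1(4\delta)^a\ge\mu(|u|\le4\delta)$. The set $\{4\delta<|u|\le S/2\}$ is contained in $E$. So, whether or not $\delta>0$,
$$\int_{|u|\le S/2}|u|^b\,d\mu\le\int_Em^b\,d\mu+(4\delta)^b\mu(E)\le5\int_Em^b\,d\mu.$$
Replacing $u$ by $-u$ if necessary, we get for $E_+=E\cap\{u>0\}$
\begin{equation}\label{mass}
\int_{E_+}m^b\,d\mu\ge cW.
\end{equation}

For a vector of signs $\xi=(\xi_j)$ and a shift $v\in[2\delta,3\delta]$, set
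$$G_{\xi,v}=u+\sum_j\xi_j\phi_j-v,\qquad g_{\xi,v}=\kappa\,T(G_{\xi,v}),\qquad T(z)={\rm sign}(z)|z|^b.$$
At most $2M$ of the $\phi_j$ contribute to the Taylor remainder at a given pair of points, so $\|G_{\xi,v}\|_{(\beta\vee1)}\le C$. The map $T$ is the identity if $\beta\ge1$, and it always satisfies $|T(z)-T(z')|\le2|z-z'|^b$. Hence $g_{\xi,v}\in\Sigma$ and $|g_{\xi,v}|\le1/2$ for a small enough constant $\kappa$. On $E_+$ we have
\begin{equation}\label{flip}
u+S-v\ge m,\qquad u-S-v\le-m.
\end{equation}
The first inequality holds because $u-v\ge\delta$. For the second, use $v\ge2\delta$ together with $u-S\le-u$ where $u\le S/2$, and with $u-S\le\delta$ elsewhere.

\medskip\noindent{\it Step 3: the margin condition.} If $|G_{\xi,v}|\le t$ at a point, then $q\le t+3\delta$ there. For positive $t\ge\delta$, the definition of $\delta$ therefore gives
\begin{equation}\label{large}
\mu(|G_{\xi,v}|\le t)\le\mu(q\le4t)\le32C_1t^a.
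\end{equation}
If $\delta=0$, this covers all $t>0$, and we call the only shift $v=0$ {\it good for} $\xi$.

Suppose that $\delta>0$. Let $\pi_\xi$ be the image under $u+\sum_j\xi_j\phi_j$ of the restriction of $\mu$ to $\{q\le4\delta\}$. Its total mass is at most $\Pi=32C_1\delta^a$, and
$$\mu(|G_{\xi,v}|\le t)=\pi_\xi([v-t,v+t]),\qquad 0<t<\delta.$$
The Hardy--Littlewood inequality [Rudin (1987), Theorem 7.4] states that, for a finite measure $\pi$ on $\R$ and $\Lambda>0$, the set where $\sup_{t>0}\pi([v-t,v+t])/(2t)>\Lambda$ has Lebesgue measure at most $3\pi(\R)/\Lambda$. Take $\pi=\pi_\xi$ and $\Lambda=12\Pi/\delta$, and call $v$ {\it good for} $\xi$ if it lies outside this set. The good shifts fill at least three quarters of $[2\delta,3\delta]$. For a good shift and $0<t<\delta$,
$$\mu(|G_{\xi,v}|\le t)\le24\Pi\,t/\delta\le768\,C_1t^a,$$
where we used $a\le1$. Together with (\ref{large}), this shows that $g_{\xi,v}\in\G(\mu,CC_0)$ whenever $v$ is good for $\xi$.

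\medskip\noindent{\it Step 4: testing.} We adapt the proof of Assouad's lemma. Let $\xi$ and $v$ be independent and uniformly distributed, and let $\PP_{\xi,v}$ be the law of the sample under $(\mu,g_{\xi,v})$. The largest risk of a classifier $\hf$ over $\G(\mu,CC_0)$ is at least
\begin{equation}\label{bayes}
\int_{E_+}\E_{\xi,v}\Big[\ind{v\text{ good for }\xi}\,|g_{\xi,v}(x)|\ \PP_{\xi,v}\big(\hf(x)\ne\ind{g_{\xi,v}(x)\ge0}\big)\Big]\mu(dx).
\end{equation}
Fix $x\in E_+$ with $m(x)>0$. The set $J=\{j:\phi_j(x)\ne0\}$ has between 1 and $M$ elements. Condition on $(\xi_j)_{j\notin J}$, and let $\xi^\pm$ be the two completions with $\xi_j^\pm=\pm{\rm sign}\,\phi_j(x)$ for $j\in J$. Each has conditional probability at least $2^{-M}$. With probability at least $1/2$ the shift $v$ is good for both. By (\ref{flip}),
$$g_{\xi^+,v}(x)\ge\kappa m(x)^b,\qquad g_{\xi^-,v}(x)\le-\kappa m(x)^b.$$
Both functions are bounded by $1/2$, so the Kullback divergence ${\cal K}$ between $\PP_{\xi^+,v}$ and $\PP_{\xi^-,v}$ satisfies
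$${\cal K}\le\tfrac43n\|g_{\xi^+,v}-g_{\xi^-,v}\|_\mu^2\le C\kappa^2n\sum_{j\in J}\int|\phi_j|^{2b}d\mu\le n\ve^2,$$
if $\kappa$ was chosen small enough. The two error probabilities of any test add up to at least $e^{-\cal K}/2$ [Tsybakov (2009), Lemma 2.6]. Hence the integrand in (\ref{bayes}) is at least $2^{-M-2}\kappa\,m(x)^be^{-n\ve^2}$. Now (\ref{mass}) gives (\ref{goal}).

\subsection{Proof of Remark \ref{rem:ma}}\label{sec:rem}

Let $\beta\le1$ and let $g$ satisfy (MA). Then (\ref{mu}) holds for the restriction of $\mu$ to $\{u\ne0\}$, and we carry out Steps 2 and 3 with this measure. In the definition of $g_{\xi,v}$ we replace $G_{\xi,v}$ by its projection $G'_{\xi,v}$ onto $[-|u|,|u|]$. The projection is still Lipschitz, and
$$\{0<|G'_{\xi,v}|\le t\}\subset\{0<|u|\le t\}\cup\{u\ne0,\ |G_{\xi,v}|\le t\}.$$
So (MA) holds for good shifts. Projection does not increase distances between hypotheses. Since $u\ge m/2$ on $E_+$, Step 4 applies with $m/2$ in place of $m$.

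Now let $\beta>1$, $d\ge2$ and $\alpha>0$. Put $r=1/\log n$, and let $e_1,e_2$ be the first two basis vectors. Let $\mu$ give mass $r^\alpha$ to $z=re_1$, mass $1/n$ to $z'=z+re_2$, and the rest in equal parts to $0$ and $e_2/n$. A function equal to $cx_1$ near the origin satisfies (MA) with a fixed constant. A function equal to $cx_2$ near the origin has $L_2(\mu)$ norm at most $n^{-1/2}$. Hence the analogue of $\Psi_n$ is at least $cr/n$.

On the other hand, let $g\in\Sigma$ satisfy (MA) with any fixed constant, and let $n$ be large. If $g(0)\ne0$ or $g(e_2/n)\ne0$, then $g$ has one sign and is bounded away from 0 on the support, uniformly in $n$. Otherwise Rolle's theorem gives a zero of $\partial_2g$ near 0, so $|g(z')-g(z)|\le Cr^{\beta\wedge2}$. Also, $|g(z)|$ is either 0 or at least of order $r$. Predicting everywhere the majority label at $z$ therefore has excess risk $O(r^{\beta\wedge2}/n)=o(r/n)$.

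\subsection{Proof of Theorem \ref{th:free}}\label{sec:free}

We show that, for every $x$ and $k\le n$,
\begin{equation}\label{emp}
\PP\big(\omega_{\mu_n}(x,\ve_k)>C\omega_\mu(x,\ve_k)\big)\le4e^{-k}.
\end{equation}
The risk bound then follows from (\ref{dev}) and (\ref{peel}), as in Theorem \ref{th:up}. Optimality follows from Theorem \ref{th:main}.

\medskip\noindent{\it Step 1: localization.} We pass to the scale at which a function is nondegenerate, in the manner of Fefferman and Phong (1978). Let $f\in\Sigma$ with $f(x)>0$, and let $r=2^{-i}\le1$ be the largest dyadic number with $|f_x|_{x,r}\ge2C_*$. Then $|f_x|_{x,r}\le C$ by (\ref{scale}) and (\ref{jets}). Put $F(z)=r^{-\beta}f(x+rz)$ and $B=\B(0,1)$. By (\ref{stable}),
\begin{equation}\label{nondeg}
|F(z')-F_z(z')|\le2L\|z'-z\|^\beta,\qquad c\le|F_z|_{z,1}\le C,\qquad z\in B,\ z'\in\R^d.
\end{equation}

\medskip\noindent{\it Step 2: counting level sets.} We claim that there are $\sigma<2\beta$ and families ${\cal S}_j$, $j\ge0$, of Borel subsets of $B$ with $\log{\rm card}\,{\cal S}_j\le C2^{j\sigma}$, such that each $F$ satisfying (\ref{nondeg}) has a set $S_j\in{\cal S}_j$ with
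\begin{equation}\label{sand}
B\cap\{|F|>C2^{-j\beta}\}\subset S_j\subset\{|F|>2^{-j\beta}\}.
\end{equation}
Call a closed dyadic cube of side $h=2^{-j}$ {\it low} if it contains a point $z\in B$ with $|F(z)|\le h^\beta$. Ancestors of low cubes are low. If $\beta\le1$, then $|F|\ge c$ on $B$, so there are no low cubes for small $h$. In this case put $\sigma'=0$.

If $\beta>1$, fix $\sigma'\in(d-1,2\beta)$. By Wongkew (1993), for $t\le1$ the points of $[0,1]^d$ within distance $t$ of the zero set of a nonzero polynomial $P$ of degree at most $\ell$ have volume at most $Ct$. So, if $[0,1]^d$ is cut into $H^d$ equal closed cubes, the zero set meets at most $CH^{d-1}$ of them. Fix a power of two $H\ge2$ with $CH^{d-1}\le H^{\sigma'}$. There is $\tau>0$ such that, for every such $P$, the set $\{|P|\le\tau\max_{[0,1]^d}|P|\}$ also meets at most $H^{\sigma'}$ cubes. Otherwise a limit of normalized polynomials would have zeros in more than $H^{\sigma'}$ cubes.

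Let $Q$ be a low cube of side $h$, with its point $z$. By (\ref{nondeg}), $\max_Q|F_z|\ge ch^\ell$ and $|F-F_z|\le Ch^\beta$ on $Q$. Each low subcube of side $h/H$ thus contains a point where $|F_z|\le Ch^{\beta-\ell}\max_Q|F_z|$. For $h$ below a constant there are therefore at most $H^{\sigma'}$ such subcubes. By induction, the number of low cubes of side $h$ is at most $Ch^{-\sigma'}$. This bound holds for $\beta\le1$ as well.

For each low cube $Q$ of side $h$, round the coefficients of $F_z$ to multiples of $h^\beta$. We get a polynomial $P_Q$, from a fixed list of at most $Ch^{-C}$ polynomials, with $|F-P_Q|\le C'h^\beta$ on $Q$. The set
$$S_j=B\setminus\bigcup_{Q\text{ low}}\big\{z\in Q:\ |P_Q(z)|\le(C'+1)h^\beta\big\}$$
satisfies (\ref{sand}). The logarithm of the number of choices for the cubes and polynomials is at most $Ch^{-\sigma'}\log(2/h)$. The claim follows with any $\sigma\in(\sigma',2\beta)$.

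\medskip\noindent{\it Step 3: a union bound.} For any Borel set $A$ we have $\E e^{-n\mu_n(A)}\le e^{-n\mu(A)/2}$. Hence $\mu(A)\le2\mu_n(A)+2t/n$ with probability at least $1-e^{-t}$. Apply this to all sets $A=x+2^{-i}S$, with $S\in{\cal S}_j$ and $i,j\ge0$, taking $t=k+i+j+\log{\rm card}\,{\cal S}_j$. All these inequalities hold on an event of probability at least $1-4e^{-k}$.

On this event, let $f\in\Sigma$ satisfy $f(x)>0$ and $\|f\|_{\mu_n}\le\ve_k$. Take $r=2^{-i}$, $F$ and $S_j$ as above. Since $F$ is bounded on $B$, (\ref{sand}) gives $F^2\asymp\sum_j4^{-j\beta}\mathbf 1_{S_j}$ on $B$. Therefore
$$\int_{\B(x,r)}f^2\,d\mu\le C\|f\|_{\mu_n}^2+\frac{C4^{-i\beta}}{n}\sum_{j\ge0}4^{-j\beta}\big(k+i+j+2^{j\sigma}\big)\le C\ve_k^2.$$
By (\ref{cut}), the function $\chi_{x,r}f/C$ belongs to $\Sigma$ and has $L_2(\mu)$ norm at most $\ve_k$. So $f(x)\le C\omega_\mu(x,\ve_k)$, which proves (\ref{emp}).

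\subsection{Proof of Theorem \ref{th:neg}}\label{sec:neg}

Here constants may depend on $\alpha$, and $c'$ also on $C_0'$.

\medskip\noindent{\it Case (i).} For $\theta=\pm1$, let $\mu_\theta$ give mass $1/2-1/n$ to each of $\pm e_1$ and mass $1/n$ to the origin, and spread mass $1/n$ uniformly on the segment $[0,\theta e_1]$. A function $g\in\G(\mu_\theta,C_0')$ has no zero on this segment. Indeed, a zero would give $\mu_\theta(|g|\le t)\ge ct^{1/b}/n$ for all small $t$, whereas $\alpha>1/b$. Also $|g(\pm e_1)|\ge c'$. So the majority labels at $\pm e_1$ give the Bayes rule on the whole support, except with exponentially small probability. Thus $\M_n(\mu_\theta,C_0')\le e^{-c'n}$ for large $n$.

For a small constant $c_1$, choose $g_\theta\in\Sigma$ equal to $\theta c_1$ on $[0,\theta e_1]$ and to $-\theta c_1$ at $-\theta e_1$. Then $g_\theta\in\G(\mu_\theta,c_1^{-\alpha})$. The two laws of the sample coincide on the event that all $X_i$ lie in $\{\pm e_1\}$, which has probability $(1-2/n)^n\ge c$. The Bayes labels at 0 differ. Hence every classifier has excess risk at least $c/n$ for one value of $\theta$. Finally, the function $c_1\chi_{0,1/2}$ shows that $\omega_{\mu_\theta}(0,n^{-1/2})\ge c_1$. So $\psi_n(\mu_\theta,g_\theta)\ge c/n$.

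\medskip\noindent{\it Case (ii).} We perturb the marginal and the regression function with the same random signs, as is done for functional estimation by Robins, Tchetgen Tchetgen, Li and van der Vaart (2009). For a small $\kappa>0$ put
$$h=n^{-\kappa},\qquad\zeta=n^{-1/2}h^{-1-\alpha/2},\qquad K=\lceil nh^{-2}\rceil.$$
For small $\kappa$ and large $n$ we have $\zeta\le h^2$ and $1/n\le h^\alpha$. Since $(d-1)/(2\beta)>1$, the ball of radius $h^2$ about the origin in $\R^{d-1}$ also contains points $0,y_1,\dots,y_K$ at mutual distances at least $3\zeta^{1/\beta}$.

For $\tau\in\{-1,1\}^K$, let $\mu_\tau$ give mass $h^\alpha(2+a\tau_k)/(4K)$ to $(y_k,a\zeta)$, for $k\le K$ and $a=\pm1$. These points form a {\it cluster} of mass $h^\alpha$. Give mass $1/n$ to $z=he_d$ and the remaining mass to $e_1$. Writing $x=(x',x_d)$, set for $\theta=\pm1$
$$g_{\theta,\tau}(x)=c_1\chi_{0,4}(x)\Big[\frac h2+x_1+\theta\Big(x_d-2\zeta\sum_k\tau_k\chi_{y_k,\zeta^{1/\beta}}(x')\Big)\Big].$$
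For a small constant $c_1$, these functions belong to $\Sigma$ and are bounded by $1/2$. On the cluster and at $z$ their absolute value is at least $c_1h/4$, and at $e_1$ it is at least $c_1$. So $g_{\theta,\tau}\in\G(\mu_\tau,C_0)$ for a fixed $C_0$. The sign of $g_{\theta,\tau}(z)$ is $\theta$.

Draw $\tau$ uniformly, and consider the two resulting laws of the sample for $\theta=\pm1$. The {\it site} of an observation is $z$, $e_1$, or the index $k$ of its pair in the cluster. The law of the sites does not depend on $(\theta,\tau)$. Given the sites, the groups of observations at different sites are independent. We bound their contributions to the Kullback divergence.

The site $e_1$ contributes nothing, and $z$ contributes at most $C$ on average. Suppose that site $k$ has $n_k$ observations. For a single observation, $a$ is uniform and $\E(\tau_k|a)=a/2$, so $\E(a\zeta-2\zeta\tau_k|a)=0$. Thus the contribution is 0 when $n_k\le1$. In general it is at most $Cn_k\zeta^2$, by convexity of the divergence. The total is at most
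$$C+C\zeta^2\sum_k\E\,n_k(n_k-1)\le C+C\zeta^2n^2h^{2\alpha}/K\le C.$$
By the testing inequality used in Section \ref{sec:main}, every classifier errs at $z$ with probability at least $c$ for some $(\theta,\tau)$. Its excess risk is then at least $ch/n$.

It remains to bound the risk when $\mu_\tau$ is known. Let $f\in\Sigma$ satisfy $\|f\|_{\mu_\tau}\le n^{-1/2}$. For some $k$, both values $|f(y_k,\pm\zeta)|$ are at most $2(nh^\alpha)^{-1/2}=2\zeta h$. Hence $|f|\le Ch^2$ on the cluster and at 0. By the mean value theorem, $|\partial_df|\le2h$ at some point of $\B(0,2h^2)$. It follows that $|f(z)|\le Ch^{\beta\wedge2}$. Also $|f(e_1)|\le2n^{-1/2}\le Ch^2$. These are bounds on $\omega_{\mu_\tau}(\cdot,n^{-1/2})$.

Let $g\in\G(\mu_\tau,12^\alpha C_0')$. The cluster has mass $h^\alpha$, and $g$ oscillates on it by at most $Ch^2$. So, for large $n$, (MA$^*$) forces $|g|\ge c'h$ on the cluster, and also at $e_1$. By (\ref{concave}), these points enter the integral in $\psi_n(\mu_\tau,g)$ only if $\sqrt n\,\ve\ge c'/h$. By (\ref{upall}),
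$$\M_n(\mu_\tau,C_0')\le Ch^{\beta\wedge2}/n+Ce^{-c'/h^2}.$$
The theorem follows with any positive $\kappa_0<\kappa((\beta\wedge2)-1)$.

\subsection{Proof of Propositions \ref{prop:cl} and \ref{prop:ex}}\label{sec:ex}

Under (MA), for any function $r\ge0$, any $\lambda\ge1$ and any $t>0$,
\begin{equation}\label{split}
\int|g|\ind{|g|\le\lambda r}\,d\mu\le C_0(\lambda t)^{1+\alpha}+\lambda\int r\ind{r>t}\,d\mu.
\end{equation}

\noindent{\it Proposition \ref{prop:cl}(i).} By (\ref{dev}), (\ref{peel}) and (\ref{split}), it is enough to show that $\omega_{\mu_n}(x,\ve_k)\le Ck^\gamma r_n(x)$ with probability at least $1-Ce^{-ck}$. Write $p=p(x)$ and $h=(k/(np))^{1/(2\beta+d)}$. If $h>1$ the bound is trivial. Otherwise we use the Gram matrix argument of Audibert and Tsybakov (2005).

Let $A\subset\B(x,h)$ be the set in the hypothesis. Let $\pi$ equal $p$ divided by the density on $A$, and 0 elsewhere, so that $0\le\pi\le1$. Let $U_i$ be the vector of monomials of degree at most $\ell$ in $(X_i-x)/h$. The expectation of $\sum_i\pi(X_i)U_iU_i^T$ has all eigenvalues of order $nph^d$. Indeed, a polynomial of unit norm is smaller than a suitable constant only on a part of the unit ball of volume at most $c_0/2$. By Bernstein's inequality applied to each entry, the same is true of the matrix itself with probability at least $1-C\exp(-cnph^d)$. Note that $nph^d\ge k$. On this event, every $f\in\Sigma$ with $\|f\|_{\mu_n}\le\ve_k$ satisfies
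$$cnph^df(x)^2\le\sum_i\pi(X_i)f_x(X_i)^2\le2k+Cnph^{d+2\beta}.$$
Thus $f(x)\le Ch^\beta\le Ck^\gamma r_n(x)$.

\medskip\noindent{\it Proposition \ref{prop:cl}(ii).} Let $\nu$ be any probability measure on the support of $\mu$, and let $t\le1$. Apply Lemma \ref{lem:frame} with $p=2$. If $\omega_\nu(x,\ve)>t$, then $|\phi_j(x)|>ct$ for some $j$, and hence $r_j\ge r=ct^{1/\beta}$. Cover the support by $Ar^{-d_0}$ balls of radius $r$. If $r_j\ge r$ and $\B(x_j,r_j)$ meets the support, then $\B(x_j,2r_j)$ contains one of their centers. So there are at most $MAr^{-d_0}$ such indices, and Chebyshev's inequality gives
$$\nu\big(\omega_\nu(\cdot,\ve)>t\big)\le C\ve^2t^{-2-d_0/\beta}.$$
Let $X_{n+1}$ be a further observation. Since functions in $\Sigma$ are bounded by 1, we have $\omega_{\mu_n}(\cdot,\ve_k)\le\omega_{\mu_{n+1}}(\cdot,2\ve_k)$. By exchangeability,
$$\PP\big(\omega_{\mu_n}(X_{n+1},\ve_k)>t\big)\le\E\,\mu_{n+1}\big(\omega_{\mu_{n+1}}(\cdot,2\ve_k)>t\big)\le C\frac kn\,t^{-2-d_0/\beta}.$$
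Apply (\ref{peel}) and (\ref{split}) conditionally on $X_1,\dots,X_n$, and take expectations. We get $\Ex(\hf^*)\le C(t^{1+\alpha}+n^{-1}t^{-1-d_0/\beta})$. Now take $t=n^{-\beta/((2+\alpha)\beta+d_0)}$.

\medskip\noindent{\it Proposition \ref{prop:ex}.} Write the density as $p(\|x\|)$. It decreases with $\|x\|$, and $\B(x,h)$ contains a ball of radius $h/2$ inside $\B(0,\|x\|)$ when $\|x\|\ge1\ge h$. So Proposition \ref{prop:cl}(i) applies with a constant multiple of the density. For large $n$, define $R$ and $t$ by
$$t=(np(R))^{-\gamma},\qquad\mu(\|x\|>R)=t^\alpha.$$
Then (\ref{expl}) gives $\Ex(\hf^*)\le CI_n$, where
$$I_n=\int_{\|x\|>R}\big(1\wedge(np(\|x\|))^{-\gamma}\big)\,\mu(dx)\ge t^{1+\alpha}.$$
By Theorem \ref{th:main}, it remains to evaluate $I_n$ and to find $g$ satisfying (MA$^*$) with a fixed constant, such that $\psi_n(\mu,g)\ge cI_n$.

In the Gaussian case, $t^\alpha\asymp R^{d-2}p(R)$. It follows that $R^2\asymp\log n$ and $t^{\alpha+1/\gamma}\asymp R^{d-2}/n$. Also $I_n\le Cn^{-\gamma}R^{d-2}p(R)^{1-\gamma}\le Ct^{1+\alpha}$, which is the stated rate. For $\|x\|\ge R$, the density is at most $Cp(R)$ on $\B(x,t^{1/\beta})$. So the function $ct\chi_{x,t^{1/\beta}}$ shows that $\omega_\mu(x,n^{-1/2})\ge ct$.

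Let $m=\ell+2$. Let $\varphi$ be a nondecreasing $C^{\ell+1}$ function equal to 0 on $(-\infty,0]$, to $v^m$ on $[0,1/2]$, and to 1 on $[1,\infty)$. Take $g(x)=c_1(t+\varphi(R-\|x\|))$ with $c_1$ small. Then $g\in\Sigma$ and $\psi_n(\mu,g)\ge ct^{1+\alpha}$. For $t\le v<2^{-m}$,
$$\mu(g\le c_1v)\le\mu(\|x\|\ge R-v^{1/m})\le Ct^\alpha\exp(Rv^{1/m})\le Cv^\alpha.$$
The last step is clear if $Rv^{1/m}\le1$. Otherwise $v^\alpha\ge R^{-m\alpha}\ge t^\alpha e^R$ for large $n$. The other values of $v$ are trivial, so (MA$^*$) holds.

In case (ii), $\mu(\|x\|>R)\asymp p(R)^\theta$, so $t\asymp n^{-1/(1/\gamma+\alpha/\theta)}$. Taking the value of the density as the variable of integration gives
$$I_n\asymp\int_0^{p(R)}\big(1\wedge(nv)^{-\gamma}\big)v^{\theta-1}dv.$$
This is of order $t^{1+\alpha}$, $n^{-\theta}\log n$ or $n^{-\theta}$ in the three cases. Put $s(x)=(1+np(\|x\|))^{-\gamma}$. Each derivative of $s$ is bounded uniformly in $n$. The function $cs(x)\chi_{x,s(x)^{1/\beta}}$ shows that $\omega_\mu(x,n^{-1/2})\ge cs(x)$. Take $g=c_1(s+\chi_{0,R})$ with $c_1$ small. Then $g\in\Sigma$ and $\psi_n(\mu,g)\ge cI_n$. Finally, $g\ge c_1$ on $\B(0,R/2)$, while $g\ge ct$ on the complement, which has mass at most $Ct^\alpha$. So (MA$^*$) holds, and the proof is complete.

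\end{document}
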